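\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\rd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Equilibrium measures and radial comparison]
{Equilibrium measures and radial comparison: minimal moments and a Riesz--Sobolev inequality for capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the equilibrium measures of compact sets in $\R^d$ with those of balls of the same Riesz $p$-capacity. For a single set and all $d-2\le p<d$, the centered ball minimizes every positive moment. This answers a question of Clark and Laugesen in that range. For several sets we prove a capacitary form of the Riesz--Sobolev rearrangement inequality: if $p=d-2$ or $d-1\le p<d$, then the potential of a convolution of equilibrium measures is largest for centered balls. This contains the Brunn--Minkowski inequality for capacity, and extends it to restricted sums. For $p>0$ and three sets whose radii form a triangle, equality holds precisely for homothetic ellipsoids. The proof for a single set compares with a one-parameter family of radial steady states.
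\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about a unit charge which has come to rest on a compact set $K\subset\R^d$, under the repulsion
\begin{equation}\label{kernel}
N(x)=\begin{cases}|x|^{-p},& p>0,\\ -\log|x|,& p=0,\end{cases}
\qquad \max\{0,d-2\}\le p<d .
\end{equation}
The Newtonian case is $p=d-2$. Write $U^\mu=N*\mu$, and let $V(K)$ be the least value of $\int U^\mu\rd\mu$ among probability measures on $K$. We consider only sets of positive capacity, that is, $V(K)<\infty$. The minimizer is then unique; it is the equilibrium measure $\omega_K$. By Frostman's theorem \cite[Ch.~II]{Lan72},
\begin{equation}\label{frostman}
U^{\omega_K}\le V(K)\ \text{ in }\R^d,\qquad U^{\omega_K}=V(K)\ \text{ on $K$, outside a set of capacity zero}.
\end{equation}
We measure $K$ by the radius $r(K)$ of the ball with the same energy, and ask in which sense $\omega_K$ is more spread out than the equilibrium measure of that ball.

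For one set, Clark and Laugesen \cite{CL24} showed that the centered ball minimizes the moments $\int|x|^q\rd\omega_K$, $q>0$, for the Newtonian and the planar logarithmic kernels. They raised the Riesz case as an open problem.

For several sets, the known comparison is the Brunn--Minkowski inequality
\begin{equation}\label{BM}
r(A+B)\ge r(A)+r(B).
\end{equation}
When $p=d-2$ it is due to Pommerenke \cite{Pom59} for planar continua and to Borell \cite{Bor83} for convex bodies; see \cite{CJL96} for equality and \cite{Akm26} for variational capacities of compact sets. Novaga and Ruffini \cite{NR15} proved it for convex bodies when $p=d-1$. Very recently, Clark and Laugesen proved it for compact sets when $d=1$ and when $d-1<p<d$ \cite{CL26a,CL26b}. Another recent sharp comparison with balls is Deng's proof \cite{Den26} of the P\'olya--Szeg\H{o} conjecture on the ratio of two capacities.

Inequality \eqref{BM} concerns only the set which carries $\omega_A*\omega_B$. For volume one knows much more. The Riesz--Sobolev inequality \cite{Rie30,BLL74} says that the maximum of $\chi_{K_1}*\cdots*\chi_{K_k}$ does not decrease when the sets are replaced by balls of the same volume. It implies the classical Brunn--Minkowski inequality, and for three sets of comparable size its extremals are homothetic ellipsoids \cite{Bur96}. Our main question is whether the same holds for capacity. We have not seen this question in print, and we know of no answer even in the Newtonian case. Steiner symmetrization, which proves the inequality for volume, does not preserve capacity.

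For one set, our starting point is the work of Shu and Tadmor \cite{ST21} on Newtonian repulsion with radial confinement. They observed that the radial steady states form a one-parameter family, and that a non-radial state can be controlled by comparing it, at each time, with a well chosen member of this family. Here the member is chosen by capacity, and a single comparison suffices. For several sets we let all charges expand simultaneously, and show that the discrepancy from the radial case is concave along this deformation.

\section{Main results}

Let $\B_r$ be the closed centered ball of radius $r$, and abbreviate $\omega_r=\omega_{\B_r}$, $V(r)=V(\B_r)$. We write $N(t)$ for the value of $N$ at distance $t$. Then $V(r)=N(\gamma r)$ for some $\gamma=\gamma(d,p)>0$. Recall \cite[Ch.~II]{Lan72} that $\omega_r$ is uniform on the sphere if $p=d-2$, and has density proportional to $(r^2-|x|^2)^{(p-d)/2}$ in $\B_r$ otherwise. Moreover
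\begin{equation}\label{ball}
U^{\omega_r}=V(r)\ \text{ on }\B_r,\qquad U^{\omega_r}<V(r)\ \text{ outside }\B_r .
\end{equation}
We denote by $\cA(r)$ the class of compactly supported probability measures $\mu$ with $U^\mu\le V(r)$ in $\R^d$. By \eqref{frostman}, $\omega_K\in\cA(r(K))$.

\subsection{One set: moments of equilibrium measures}

We begin with the moment problem, where the comparison takes its simplest form.

\begin{theorem}\label{thm_one}
Let $p$ be as in \eqref{kernel}, and let $q>-p$, $q\ne0$. Then
\begin{equation}\label{moment}
\frac1q\int|x|^q\rd\mu\ge\frac1q\int|x|^q\rd\omega_r\qquad\text{for all }\mu\in\cA(r),
\end{equation}
with equality only for $\mu=\omega_r$. In particular, among compact sets of given $p$-capacity, the centered ball minimizes every positive moment of the equilibrium measure.
\end{theorem}

\begin{proof}
By \eqref{ball}, the radial function $W_t=V(t)-U^{\omega_t}$ vanishes on $\B_t$ and is positive outside. It grows at most logarithmically, and $W_t(x)=t^{-p}W_1(x/t)$. The substitution $t=|x|/s$ gives, with $0<c_q<\infty$,
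\begin{equation}\label{layer}
c_q|x|^q=\begin{cases}\displaystyle\int_0^\infty W_t(x)\,t^{p+q-1}\rd t,& q>0,\\[2mm]
\displaystyle\int_0^\infty U^{\omega_t}(x)\,t^{p+q-1}\rd t,& -p<q<0.\end{cases}
\end{equation}

Let $q>0$ and consider the family $\varrho_R=\int_0^R\omega_t\,t^{p+q-1}\rd t$, $R>0$. Its total potential is
\[
\Psi_R(x):=U^{\varrho_R}(x)+c_q|x|^q=\int_0^RV(t)\,t^{p+q-1}\rd t+\int_R^\infty W_t(x)\,t^{p+q-1}\rd t .
\]
This is constant on $\B_R$ and strictly larger outside. Thus the $\varrho_R$ are radial steady states of the repulsion $N$ with confinement $c_q|x|^q$.\footnote{For $p=d-2$ this is the family used in \cite{ST21}. The representation of such states as integrals of equilibrium measures goes back to Buyarov and Rakhmanov \cite{BR99}.} We compare $\mu$ with the member $R=r$:
\[
c_q\int|x|^q\rd\mu=\int\Psi_r\rd\mu-\int U^\mu\rd\varrho_r\ge\Psi_r(0)-V(r)\,\varrho_r(\R^d).
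\]
There is equality for $\mu=\omega_r$, which proves \eqref{moment}. If $q<0$, use the second line of \eqref{layer} together with
\[
\int U^{\omega_t}\rd\mu=\int U^\mu\rd\omega_t\le\min\{V(t),V(r)\}=\int U^{\omega_t}\rd\omega_r .
\]
In both cases, equality forces $\supp\mu\subset\B_r$. Since the energy of $\mu$ is at most $V(r)$, it follows that $\mu=\omega_r$.
\end{proof}

\subsection{Several sets: convolutions of equilibrium measures}

From now on we assume, in addition to \eqref{kernel}, that
\begin{equation}\label{range}
p=d-2\qquad\text{or}\qquad d-1\le p<d .
\end{equation}

\medskip\noindent
{\bf The rearrangement inequality}. The following is our main result.

\begin{theorem}\label{thm_main}
Assume \eqref{range}. Let $k\ge1$ and $\mu_i\in\cA(r_i)$, $i=1,\dots,k$. Then
\begin{equation}\label{RS}
\int N(x_1+\dots+x_k)\prod_{i=1}^k\rd\mu_i(x_i)\le\int N(x_1+\dots+x_k)\prod_{i=1}^k\rd\omega_{r_i}(x_i).
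\end{equation}
In particular, this holds with $\mu_i=\omega_{K_i}$ and $r_i=r(K_i)$, for arbitrary compact sets $K_i$.
\end{theorem}

The classes $\cA(r)$ are translation invariant, so \eqref{RS} bounds the supremum of $U^{\mu_1*\cdots*\mu_k}$. For $k\le2$ it is immediate, and the first real case is $k=3$. The proof is in Section \ref{sec_main}. It uses no symmetrization, and no convexity or regularity of the sets.

\medskip\noindent
{\bf Cases of equality}. By an ellipsoid we mean a set $M\B_1$, where the matrix $M$ may be singular. The next theorem, proved in Section \ref{sec_eq}, is the analogue of Burchard's theorem \cite{Bur96}.

\begin{theorem}\label{thm_eq}
Assume \eqref{range} and $p>0$. Let $K_1,K_2,K_3$ be compact sets, and suppose that each $r_i=r(K_i)$ is smaller than the sum of the other two. Equality holds in \eqref{RS} for $\mu_i=\omega_{K_i}$ if and only if
\[
\omega_{K_i}=\omega_{c_i+r_iE},\qquad i=1,2,3,
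\]
for an ellipsoid $E$ with $r(E)=1$ and points with $c_1+c_2+c_3=0$.
\end{theorem}

\medskip\noindent
{\bf Two consequences}. The first extends Theorem \ref{thm_one} to sums of independent random vectors.

\begin{corollary}\label{cor_sum}
Under the assumptions of Theorem \ref{thm_main}, put $\mu=\mu_1*\cdots*\mu_k$ and $\mu^*=\omega_{r_1}*\cdots*\omega_{r_k}$. Then
\[
\frac1q\int|x|^q\rd\mu\ge\frac1q\int|x|^q\rd\mu^*,\qquad q>-p,\ q\ne0 .
\]
Equality holds for some $q$ if and only if the $\mu_i$ are translates of the $\omega_{r_i}$ by vectors with sum zero.
\end{corollary}

\begin{proof}
Theorem \ref{thm_main}, with the additional factor $\omega_t$, gives $\int U^{\omega_t}\rd\mu\le\int U^{\omega_t}\rd\mu^*$ for every $t>0$. Now integrate using \eqref{layer}. Equality for one $q$ forces equality for almost every $t$, and hence for $q=2$. If $c_i$ is the barycenter of $\mu_i$, then
\[
\int|x|^2\rd\mu=\Big|\sum_ic_i\Big|^2+\sum_i\int|x-c_i|^2\rd\mu_i ,
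\]
and the equality case of Theorem \ref{thm_one} concludes.
\end{proof}

The second recovers \eqref{BM}, and allows a fraction of the sums to be discarded. Part (ii) covers electrostatic capacity of solids and of plates. It is a capacitary counterpart of Pollard's theorem \cite{Pol74} on popular sums.

\begin{corollary}\label{cor_BM}
Assume \eqref{range}. Let $A,B,C$ be compact sets with radii $a=r(A)\ge b=r(B)$ and $c=r(C)$, and let $\theta=(\omega_A\otimes\omega_B)\{(x,x'):x+x'\notin C\}$.
\begin{enumerate}
\item[(i)] If $\theta=0$ then $c\ge a+b$.
\item[(ii)] If $p=1$ and $\theta\le b/a$ then $c\ge a+b-2\sqrt{\theta ab}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{thm_main} for the sets $A,B,-C$ reads
\begin{equation}\label{three}
\int U^{\omega_C}\rd(\omega_A*\omega_B)\le\int U^{\omega_c}\rd(\omega_a*\omega_b).
\end{equation}
The potential of $\omega_A*\omega_B$ is bounded above, so this measure does not charge sets of capacity zero. If $\theta=0$, the left side is therefore $V(c)$. By \eqref{ball}, $\omega_a*\omega_b$ is then supported in $\B_c$, which means $c\ge a+b$.

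Let $p=1$. The left side of \eqref{three} is at least $(1-\theta)V(1)/c$. By \eqref{identify} below, the right side is $V(1)$ times the mean of $1/\max\{T,c\}$, where $T=|a\xi+b\xi'|$ and $\xi,\xi'$ are independent and uniform on $\Sph^2$. The density of $T$ is $t/(2ab)$ on $[a-b,a+b]$. If $c<a-b$, the mean is $1/a$, which gives $\theta>b/a$ and is excluded. If $a-b\le c\le a+b$, the mean is $\frac1c\big(1-\frac{(a+b-c)^2}{4ab}\big)$, and (ii) follows.
\end{proof}

\begin{remark}
Theorem \ref{thm_one} covers $d-2<p<d-1$, but our proof of Theorem \ref{thm_main} does not. In that range even \eqref{BM} is listed as conjectural in \cite{CL26b}, and we leave it open. We also prove nothing about moments when $p<d-2$, where the first part of \eqref{frostman} fails.
\end{remark}

\section{Comparison with the radial family}\label{sec_main}

This section contains the proof of Theorem \ref{thm_main}. We first make the problem local by the extension of Molchanov--Ostrovskii and Caffarelli--Silvestre \cite{CS07}. Put
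\[
\kappa=p+2-d\in\{0\}\cup[1,2),
\]
so that $N$ is formally the Newtonian kernel in dimension $d+\kappa$. We work in $\R^n\ni z=(x,\eta)$, where $x\in\R^d$ and $y=|\eta|$, with a weight $w$ and a subspace $\Pi$ chosen as follows:
\[
\begin{array}{llll}
\kappa\in\{0,1\}:& n=d+\kappa,& w=c_0,& \Pi=\R^n;\\[1mm]
1<\kappa<2:& n=d+2,& w=c_0|\eta_2|^{\kappa-2},& \Pi=\{\eta_2=0\}.
\end{array}
\]
A function is \emph{axial} if it depends only on $(x,y)$. Let $\rd m=w\rd z$ and $L=w^{-1}\nabla\cdot(w\nabla)$. On axial functions,
\[
L=\Delta_x+\partial_y^2+\frac{\kappa-1}{y}\,\partial_y ,
\]
where the variable $y$ is absent if $\kappa=0$. Extended radially to $\R^n$, the kernel satisfies $LN=0$ away from the origin. We choose $c_0$ so that $-w\nabla N$ has unit flux through spheres. For axial $f,h$, let $f\star h$ be the axial function with
\begin{equation}\label{star}
(f\star h)(z)=\int f(z-z')h(z')\rd m(z'),\qquad z\in\Pi .
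\end{equation}
For $\kappa\in\{0,1\}$ this is ordinary convolution, and otherwise it is Kingman's convolution \cite{Kin63} in the variable $y$. Measures are identified with their images in the variables $(x,y)$, and a function $f$ with the measure $f\rd m$. Let $\sigma_R$ be the probability measure proportional to $w\rd S$ on $\{|z|=R\}$, and call mixtures of the $\sigma_R$, $R\ge0$, \emph{radial}. We use the following facts, for which see Appendix \ref{app_conv}.
\begin{enumerate}
\item[(C1)] $\star$ extends to a commutative, associative and weakly continuous operation on probability measures, which commutes with dilations. The projection $z\mapsto x$ turns it into ordinary convolution.
\item[(C2)] If $f,h$ are smooth and axial, one of them with compact support, then $f\star h$ is smooth and $L(f\star h)=Lf\star h=f\star Lh$.
\item[(C3)] Convolutions of radial probability measures are radial, and $N\star\sigma_R=\min\{N,N(R)\}$.
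\end{enumerate}

Let $\varphi_\epsilon$ be a smooth radial probability density supported in $\{\epsilon/2\le|z|\le\epsilon\}$, and let $N_\epsilon=N\star\varphi_\epsilon$. By (C3), $N_\epsilon$ is radially nonincreasing, $N_\epsilon\le N$ with equality for $|z|\ge\epsilon$, and $-LN_\epsilon=\varphi_\epsilon$. Letting $\epsilon\to0$ in $N_\epsilon\star(-Lf)=\varphi_\epsilon\star f$ gives
\begin{equation}\label{green}
N\star(-Lf)=f\qquad\text{for axial }f\in C_c^\infty .
\end{equation}

The deformations we use belong to the following class. Let $\rho,H$ be smooth functions of $(\tau,z)$, axial and compactly supported in $z$, locally uniformly in $\tau$. We call $(\rho,H)$ \emph{admissible} if, with $e:=-\partial_\tau H$,
\begin{equation}\label{adm}
\partial_\tau\rho=-LH,\qquad e+2\xi\cdot\nabla H+|\xi|^2\rho\ge0\quad\text{for all }\xi\in\R^n .
\end{equation}
The inequality means that $\rho\ge0$, $e\ge0$ and $|\nabla H|^2\le\rho e$. For $\Phi=N\star\rho$ the last condition reads $\Phi_{\tau\tau}L\Phi\ge|\nabla\Phi_\tau|^2$, so these are subsolutions of an equation introduced by Donaldson \cite{Don10}. The key observation is that the class is closed under convolution.

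\begin{lemma}\label{lem_conv}
If $(\rho_1,H_1)$ and $(\rho_2,H_2)$ are admissible, then so is the pair
\[
\rho=\rho_1\star\rho_2,\qquad H=H_1\star\rho_2+\rho_1\star H_2 .
\]
\end{lemma}

\begin{proof}
By (C2) we have $\partial_\tau\rho=-LH$ and $e=e_1\star\rho_2+\rho_1\star e_2+2H_1\star LH_2$. By symmetry it suffices to check the inequality in \eqref{adm} at $z\in\Pi$. There $\nabla H(z)\in\Pi$ and $\rho(z)\ge0$, so we may also take $\xi\in\Pi$. In the integrals below, functions with index $1$ are evaluated at $z-z'$ and those with index $2$ at $z'$. Integration by parts gives
\[
(H_1\star LH_2)(z)=\int\nabla H_1\cdot\nabla H_2\rd m(z').
\]
When $\kappa>1$ there is no boundary term on $\{\eta_2'=0\}$, since $w\,\partial_{\eta_2}H_2=O(|\eta_2'|^{\kappa-1})$. The weight is invariant under translations along $\Pi$, so in \eqref{star} the derivative $\xi\cdot\nabla$ may be put on either factor. Hence
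\begin{equation}\label{form}
\begin{split}
e+2\xi\cdot\nabla H+|\xi|^2\rho=\int\Big[&e_1\rho_2+\rho_1e_2+2\nabla H_1\cdot\nabla H_2\\
&+2\xi\cdot(\rho_2\nabla H_1+\rho_1\nabla H_2)+|\xi|^2\rho_1\rho_2\Big]\rd m(z').
\end{split}
\end{equation}
Where $\rho_1\rho_2>0$, the bracket is at least
\[
\rho_1\rho_2\Big|\frac{\nabla H_1}{\rho_1}+\frac{\nabla H_2}{\rho_2}+\xi\Big|^2 .
\]
Where $\rho_1=0$ we have $\nabla H_1=0$, and the bracket is $e_1\rho_2\ge0$. The case $\rho_2=0$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Choose $A\ge1$ such that all $\mu_i$ are supported in $\B_A$, and regard them as measures on $\{y=0\}$. Fix $\epsilon,\delta\in(0,1)$. Below, $C$ depends only on $d,p,k,A$ and the $r_i$.

\smallskip
{\bf STEP 1} --- Expanding the charges. We sweep each charge onto the level sets of its own potential, as in the monotonicity formulas of \cite{Col12,AM20} for a single potential. Put $\nu_i=\varphi_\epsilon\star\mu_i$ and
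\[
u_i(x,\eta)=(N\star\nu_i)(x,\eta)=\int N_\epsilon(x-x',\eta)\rd\mu_i(x').
\]
Then $u_i$ is smooth, $-Lu_i=\nu_i\ge0$, and
\begin{equation}\label{ubounds}
u_i(x,\eta)\le U^{\mu_i}(x)\le V(r_i),\qquad N(|z|+A)\le u_i(z)\le N\big((|z|-A)_+\big).
\end{equation}
To a dilation factor $\lambda\ge1$ we attach the parameter $\tau=\tau_\lambda:=N(\lambda)$ and the levels $\ell_i(\tau)=V(\lambda r_i)$. Thus $\ell_i=\tau V(r_i)$ if $p>0$, and $\ell_i=V(r_i)+\tau$ if $p=0$. In either case $\ell_i$ is affine in $\tau$, with slope $\alpha_i>0$.

Let $\psi$ be smooth and concave, with $\psi(t)=t$ for $t\le0$ and $\psi$ constant for $t\ge\delta$. Define
\[
\Phi_i=\ell_i+\psi(u_i-\ell_i),\qquad \rho_i=-L\Phi_i,\qquad H_i=\partial_\tau\Phi_i=\alpha_i\big(1-\psi'(u_i-\ell_i)\big).
\]
Near infinity $u_i<\ell_i$, so $\Phi_i-u_i$ and $H_i$ have compact support. Therefore $\rho_i$ has unit mass, and $\Phi_i=N\star\rho_i$ by \eqref{green}. The chain rule gives
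\begin{equation}\label{chain}
\rho_i=\psi'\nu_i-\psi''|\nabla u_i|^2,\qquad \nabla H_i=-\alpha_i\psi''\nabla u_i,\qquad e_i=-\alpha_i^2\psi'' .
\end{equation}
Since $\psi'\ge0\ge\psi''$, the pair $(\rho_i,H_i)$ is admissible. At $\tau=\tau_1$ we have $\rho_i=\nu_i$, by the first bound in \eqref{ubounds}.

\smallskip
{\bf STEP 2} --- Concavity. By Lemma \ref{lem_conv} and induction, $\rho=\rho_1\star\cdots\star\rho_k$ belongs to an admissible pair $(\rho,H)$. Let $F(\tau)=\int N\rho\rd m$. Evaluating \eqref{green} at the origin, we find
\begin{equation}\label{concave}
F'(\tau)=H(\tau,0),\qquad F''(\tau)=-e(\tau,0)\le0 .
\end{equation}

{\bf STEP 3} --- The radial family. By (C3), the radial state with the same mass and level as $\rho_i$ is
\[
\rho_i^*=\sigma_{\gamma\lambda r_i},\qquad \Phi_i^*=N\star\rho_i^*=\min\{N,\ell_i\}.
\]
Let $F^*(\tau)=\int N\rd(\rho_1^*\star\cdots\star\rho_k^*)$. By scaling, $F^*$ is affine in $\tau$. We claim that $F^*(\tau_1)$ is the right side of \eqref{RS}:
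\begin{equation}\label{identify}
\int N\rd(\sigma_{\gamma r_1}\star\cdots\star\sigma_{\gamma r_k})=\int N\rd(\omega_{r_1}*\cdots*\omega_{r_k}).
\end{equation}
Indeed, the projection of $\sigma_t$ on $\R^d$ is $\omega_t$. This is clear for $\kappa=0$; otherwise the projection has density proportional to $(t^2-|x|^2)^{(\kappa-2)/2}$, and $\kappa-2=p-d$. Hence $\int N(x)\rd\sigma_t(z)=U^{\omega_t}(0)=N(\gamma t)$. It follows that $\int N(x)\rd\sigma=\int N(\gamma z)\rd\sigma$ for every compactly supported radial probability measure $\sigma$. The choice $\sigma=\sigma_{r_1}\star\cdots\star\sigma_{r_k}$ gives \eqref{identify}, by (C1) and (C3).

\smallskip
{\bf STEP 4} --- The discrepancy at large scales. The function $t\mapsto\min\{N(t),\ell_i\}$ has Lipschitz constant $|N'(\gamma\lambda r_i)|\le C\lambda^{-p-1}$. Also $|\Phi_i-\min\{u_i,\ell_i\}|\le\delta$. The second bound in \eqref{ubounds} therefore yields
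\[
\sup_z|\Phi_i-\Phi_i^*|\le\delta+C\lambda^{-p-1}.
\]
For any compactly supported probability measure $\pi$,
\[
\int N\rd(\rho_i\star\pi)-\int N\rd(\rho_i^*\star\pi)=\int(\Phi_i-\Phi_i^*)(-z)\rd\pi(z).
\]
Replacing the $k$ factors one at a time, we conclude that $G=F-F^*$ satisfies
\begin{equation}\label{far}
|G(\tau_\lambda)|\le C(\delta+\lambda^{-p-1}).
\end{equation}

{\bf STEP 5} --- Conclusion. We have $G''=-e(\cdot,0)\le0$. Taylor's formula and concavity give
\[
\begin{split}
G(\tau_1)+\int_{\tau_\lambda}^{\tau_1}(\tau_1-\tau)e(\tau,0)\rd\tau
&=G(\tau_\lambda)+(\tau_1-\tau_\lambda)G'(\tau_\lambda)\\
&\le G(\tau_\lambda)+\frac{\tau_1-\tau_\lambda}{\tau_\lambda-\tau_{2\lambda}}\big(G(\tau_\lambda)-G(\tau_{2\lambda})\big).
\end{split}
\]
The fraction is $O(\lambda^p)$ if $p>0$ and $O(\log\lambda)$ if $p=0$. By \eqref{far},
\begin{equation}\label{master}
G(\tau_1)+\int_{\tau_\lambda}^{\tau_1}(\tau_1-\tau)e(\tau,0)\rd\tau\le C(\lambda^p+\log\lambda)(\delta+\lambda^{-p-1}).
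\end{equation}
The number $G(\tau_1)=\int N\rd(\nu_1\star\cdots\star\nu_k)-F^*(\tau_1)$ does not depend on $\delta$ or $\lambda$. Letting $\delta\to0$ and then $\lambda\to\infty$ shows that it is nonpositive. Finally, as $\epsilon\to0$, the measures $\nu_1\star\cdots\star\nu_k$ have uniformly bounded supports and converge weakly to $\mu_1*\cdots*\mu_k$, placed on $\{y=0\}$. Since $N$ is lower semicontinuous, \eqref{RS} follows from \eqref{identify}.
\end{proof}

\begin{remark}
Assumption \eqref{range} serves only to provide the positive convolution \eqref{star}. For $0<\kappa<1$ the weight $|\eta_2|^{\kappa-2}$ is not locally integrable.
\end{remark}

\section{Equality holds only for ellipsoids}\label{sec_eq}

We prove the necessity in Theorem \ref{thm_eq}; sufficiency is checked in Appendix \ref{app_ell}. Since $p>0$, we have $n\ge3$. We start with a functional equation on the sphere.

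\begin{lemma}\label{lem_cauchy}
Let $n\ge3$, and let $R_1,R_2,R_3$ be the sides of a nondegenerate triangle. Suppose that $f_i\in C(\Sph^{n-1})$ satisfy $\sum f_i(\theta_i)=0$ whenever $\sum R_i\theta_i=0$. Then $f_i(\theta)=R_i\,b\cdot\theta+\beta_i$, with $b\in\R^n$ and $\sum\beta_i=0$.
\end{lemma}

\begin{proof}
The solutions form a closed space invariant under $O(n)$. We may therefore project on the space $\mathcal H_j$ of spherical harmonics of degree $j$, and assume $f_i\in\mathcal H_j$. Fix one triple with $\sum R_i\theta_i=0$, and let $Z_i\in\mathcal H_j$ represent evaluation at $\theta_i$. Then $\sum\langle f_i,OZ_i\rangle=0$ for all $O\in O(n)$. Since $\mathcal H_j$ is absolutely irreducible, these operators span all its endomorphisms, and so $\sum f_i\otimes Z_i=0$.

Let $j\ge2$. The $\theta_i$ lie in a plane and are pairwise non-proportional, so a homogeneous polynomial of degree $j$ on that plane can take arbitrary values at them. As $n\ge3$, it extends to a homogeneous harmonic polynomial on $\R^n$. Thus the $Z_i$ are independent, and all $f_i=0$. For $j=1$ the only relation is $\sum R_iZ_i=0$, which gives $f_i(\theta)=R_i\,b\cdot\theta$. The case $j=0$ gives the constants.
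\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_eq}]
Assume equality, and keep the notation of Section \ref{sec_main}. Let $v_i=N\star\mu_i$, which coincides with $u_i$ in $\{|z|>2A\}$. Put
\[
\Sigma_i(\tau)=\{v_i=\ell_i(\tau)\},\qquad X_i=\alpha_i\frac{\nabla v_i}{|\nabla v_i|^2},\qquad R_i=\gamma r_i .
\]
With $h=1/\lambda$, the rescaled surface $h\Sigma_i(\tau_\lambda)$ has the equation
\begin{equation}\label{rescaled}
\int N(z-hx')\rd\mu_i(x')=N(R_i).
\end{equation}
For small $h$ it is a radial graph $\{\zeta_i(\theta,h):\theta\in\Sph^{n-1}\}$, where $\zeta_i$ is real-analytic near $h=0$ and $\zeta_i(\theta,0)=R_i\theta$. By a \emph{triangle} we mean a triple $z_i\in\Sigma_i(\tau)$ with $z_1+z_2+z_3=0$. The strict triangle inequalities show that, for small $\tau$,
\begin{equation}\label{transv}
\nabla v_1(z_1)\text{ and }\nabla v_2(z_2)\text{ are linearly independent at every triangle.}
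\end{equation}
The same is true of the limiting spheres. By the implicit function theorem, every triangle of these spheres is a limit of rescaled triangles as $h\to0$.

\smallskip
{\bf STEP 1} --- The dissipation vanishes. We claim that, for all small $\tau$,
\begin{equation}\label{closing}
X_1(z_1)+X_2(z_2)+X_3(z_3)=0\quad\text{at every triangle}.
\end{equation}
Let $I$ be a compact interval of small positive values of $\tau$, and let $\delta$ be so small that $\ell_i+\delta<N(3A)$ on $I$. By \eqref{ubounds} and \eqref{chain}, for $\tau\in I$ the density $\rho_i$ is supported in $\{|z|>2A\}$, and
\[
\rho_i=-\psi''(v_i-\ell_i)|\nabla v_i|^2,\qquad\nabla H_i=\rho_iX_i,\qquad e_i=\rho_i|X_i|^2 .
\]
In particular $e(\tau,0)$ does not depend on $\epsilon$ for $\tau\in I$. Equality in \eqref{RS} and lower semicontinuity give $\liminf_{\epsilon\to0}G(\tau_1)\ge0$. In \eqref{master} let $\epsilon\to0$, then $\delta\to0$, then $\lambda\to\infty$. This yields
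\begin{equation}\label{nodiss}
\lim_{\delta\to0}\int_Ie(\tau,0)\rd\tau=0 .
\end{equation}
Now apply \eqref{form} twice: to the factors $\rho_1\star\rho_2$ and $\rho_3$ with $z=\xi=0$, and then to $\rho_1$ and $\rho_2$ with $z=-z_3$, $\xi=X_3(z_3)$. We obtain
\[
e(\tau,0)=\int_\Pi\int_{\R^n}\Big|\sum_iX_i(z_i)\Big|^2\prod_i\rho_i(z_i)\rd m(z_2)\rd\widetilde m(z_3),\qquad z_1=-z_2-z_3 .
\]
Here $\widetilde m=m$ if $\kappa\le1$, and $\rd\widetilde m$ is a multiple of $|\eta_1|^{\kappa-1}\rd x\rd\eta_1$ otherwise.

Suppose that \eqref{closing} fails at a triangle with $\tau$ interior to $I$. By \eqref{transv} we may move $z_3$ freely along $\Sigma_3(\tau)$, and we may rotate in $\eta$. So we can assume that $z_3\in\Pi$ and that the density of $\widetilde m$ is positive there. The weight $w$ is bounded below on bounded sets. By \eqref{transv} again, the three functions $v_i(z_i)$ are part of a local coordinate system on $\R^n\times\Pi$. Since $-\psi''$ is a probability density on $[0,\delta]$, it follows that $e(\tau',0)\ge c>0$ for all $\tau'$ near $\tau$ and all small $\delta$. This contradicts \eqref{nodiss}.

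\smallskip
{\bf STEP 2} --- The fields $X_i$ are affine. Let $f_i(\theta,h)$ be a fixed Cartesian component of $h^{p+1}X_i(\zeta_i(\theta,h)/h)$. By \eqref{rescaled} this vector is analytic near $h=0$, where it equals $-R_i\theta/p$. Let $\mathcal T\subset L^2(\Sph^{n-1})^3$ be the space of solutions in Lemma \ref{lem_cauchy}. There are analytic $b(h)$ and $\beta_i(h)$, with $\sum\beta_i=0$, such that the triple
\[
g_i(\theta,h)=f_i(\theta,h)-b(h)\cdot\zeta_i(\theta,h)-\beta_i(h)
\]
is orthogonal to $\mathcal T$. Indeed, this is a finite linear system which is invertible at $h=0$.

By \eqref{closing}, the $g_i$ sum to zero on rescaled triangles for small $h>0$. Suppose that $g\not\equiv0$, and let $h^jg^{(j)}(\theta)$ be the first nonzero term of its Taylor series. Dividing by $h^j$ and letting $h\to0$, we see that $g^{(j)}$ satisfies the hypothesis of Lemma \ref{lem_cauchy}. So it belongs to $\mathcal T$ and is orthogonal to $\mathcal T$, a contradiction. Hence $g\equiv0$ for each component. For one fixed small $\tau$, we obtain
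\[
X_i(z)=-S(z-c_i)\ \text{ on }\Sigma_i(\tau),\qquad c_1+c_2+c_3=0,
\]
where the matrix $S$ does not depend on $i$, and $p\,h^pS$ is close to the identity.

The field $X_i$ is normal to $\Sigma_i$, so the one-form $S(z-c_i)\cdot\mathrm dz$ vanishes on $\Sigma_i$. So does its differential, the constant two-form defined by $S-S^T$. As $n\ge3$, any two vectors lie in some tangent hyperplane of $\Sigma_i$. Therefore $S$ is symmetric and positive definite, and $\Sigma_i$ is a level set of $(z-c_i)\cdot S(z-c_i)$. The three surfaces are thus homothetic ellipsoids. They are axial, so $c_i\in\R^d$, and after a rotation of $\R^d$,
\[
\Sigma_i=c_i+t_i\,\partial\mathcal E_0,\qquad
\mathcal E_s:=\Big\{\sum_{j=1}^d\frac{x_j^2}{a_j+s}+\frac{y^2}{a_0+s}\le1\Big\},
\]
with $t_i,a_j>0$. The index $j=0$ is omitted if $\kappa=0$.

\smallskip
{\bf STEP 3} --- The exterior potentials. Let $s_*=-\min_ja_j$, and let $\mathcal F=\bigcap_{s>s_*}\mathcal E_s$ be the focal ellipsoid. For $z\notin\mathcal F$, define $s(z)>s_*$ by $z\in\partial\mathcal E_{s(z)}$. Implicit differentiation gives $Ls=\frac12|\nabla s|^2\big(\sum_{j\ge1}\frac1{a_j+s}+\frac\kappa{a_0+s}\big)$. Hence the analytic function
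\[
v(z)=\frac p2\int_{s(z)}^\infty(a_0+t)^{-\kappa/2}\prod_{j=1}^d(a_j+t)^{-1/2}\rd t
\]
solves $Lv=0$ outside $\mathcal F$. It is asymptotic to $N$ at infinity, and tends to its supremum $v_*\le\infty$ at $\mathcal F$.

Outside $\Sigma_i$, the function $v_i$ equals the multiple of $v((z-c_i)/t_i)$ with the same boundary value, because Green's formula shows that the difference has zero Dirichlet integral. The behavior at infinity identifies the factor as $t_i^{-p}$. Since $\ell_i=\tau V(1)r_i^{-p}$, the ratio $t_i/r_i$ does not depend on $i$, and we rescale $\mathcal E_0$ so that $t_i=r_i$.

Let $K$ be any one of the sets $(K_i-c_i)/r_i$, and let $u=N\star\omega_K$. Then $V(K)=V(1)$, and $u=v$ near infinity. It remains to show that $\omega_K=\omega_E$ for an ellipsoid $E$ determined by $v$.

\smallskip
{\bf STEP 4} --- Identification of the measures. Suppose first that $\kappa\ge1$. Then $u$ is analytic and strictly decreasing in $y$ on $\{y>0\}$. Continuing along rays from infinity, we get $u=v$ on $\{y>0\}\setminus\mathcal F$. If $a_0+s_*>0$, then $\mathcal F$ has empty interior and contains a vertical segment. On that segment $u=v_*$ by continuity, which is impossible. So $E:=\mathcal F$ lies in $\R^d$. By \eqref{green}, $\int f\rd\omega_K=\int u\,(-Lf)\rd m=0$ for axial test functions $f$ supported away from $E$. Thus $\omega_K$ is carried by $E$. At each $x\in E$ its potential is $\lim_{y\to0}v(x,y)=v_*$. A probability measure on $E$ whose potential is constant on $E$ is $\omega_E$.

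Suppose now that $\kappa=0$. The set $\Omega=\{z\notin\mathcal F:v(z)<V(1)\}$ is connected, and is the complement of an ellipsoid $E$. If $V(1)<v_*$, then $E$ is one of the $\mathcal E_s$, with equilibrium potential $\min\{v,V(1)\}$. Otherwise $E=\mathcal F$, which is contained in every $\mathcal E_s$. In both cases $V(E)\ge\min\{V(1),v_*\}$.

Let $\Omega'$ be the unbounded component of $\Omega\setminus K$. Then $u=v$ in $\Omega'$. On $\Omega\cap\partial\Omega'\subset K$, lower semicontinuity gives $u\le v<V(1)$. By \eqref{frostman} this set has capacity zero, so it does not disconnect $\Omega$. It follows that $u=v$ almost everywhere in $\Omega$, and so $\omega_K$ is carried by $E$. If $E=\mathcal F$, then $u=v$ almost everywhere in $\R^d$, which gives $V(1)=\sup u\le v_*$. So in both cases $\omega_K$ is a probability measure on $E$ with energy $V(1)\le V(E)$. Hence $\omega_K=\omega_E$.
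\end{proof}

\section{Appendix}

\subsection{The convolution in the extended space}\label{app_conv}

For $\kappa\in\{0,1\}$, (C1)--(C3) are classical. Let $1<\kappa<2$. Polar coordinates in $\eta$ show that \eqref{star} is the convolution in which $\delta_{(x,y)}\star\delta_{(x',y')}$ is the law of
\[
\Big(x+x',\ \sqrt{y^2+y'^2+2yy'\cos\vartheta}\Big),
\]
where $\vartheta$ has density proportional to $\sin^{\kappa-2}\vartheta$ on $(0,\pi)$. We use the standard properties of this Bessel--Kingman convolution \cite{Kin63,BH95}. It is commutative, associative and weakly continuous. The Fourier transform in $x$, combined with the Hankel transform in $y$, is injective. It takes $\star$ to the pointwise product, $L$ to multiplication by minus the squared length of the frequency, and centered Gaussians $e^{-t|z|^2}$ to multiples of centered Gaussians.

This gives (C1). It also gives the identity in (C2) for two compactly supported functions, and the general case follows by a cutoff. The function $f\star h$ is smooth on $\Pi$ and even in $\eta_1$, so its axial extension is smooth.

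For (C3), note that the convolution of two centered Gaussians is radial. Their span is dense among the radial functions in $L^1(m)$, by uniqueness of the Laplace transform. So radial densities are closed under $\star$, and weak approximation extends this to radial probability measures. Since $N$ is a positive mixture of Gaussians, $N\star\sigma_R$ is radial. Its value at $(te_1,0)$ is the mean of $(t^2-2tR\cos\vartheta+R^2)^{-p/2}$ with respect to $\sin^p\vartheta\rd\vartheta$. For $t\ne R$ this mean is $\max\{t,R\}^{-p}$, by the generating function and the orthogonality of the Gegenbauer polynomials $C_j^{(p/2)}$. The case $t=R$ follows by dominated convergence, since $t^2-2tR\cos\vartheta+R^2\ge R^2\sin^2\vartheta$.

\subsection{Homothetic ellipsoids give equality}\label{app_ell}

Let $p>0$ and $|x|<1$. We recall the classical fact that, under the measure $|x-x'|^{-p}\rd\omega_1(x')$, the line through $x$ and $x'$ has uniformly distributed direction. Let the line $x+t\theta$ meet the unit sphere at $t_-<0<t_+$.

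If $p=d-2$, the weight of this line is proportional to $(t_+-t_-)/\cos\alpha=2$, where $\alpha$ is the angle of incidence. If $s=(d-p)/2\in(0,1)$, the weight is proportional to
\[
\int_{t_-}^{t_+}\frac{|t|^{2s-1}\rd t}{\big((t_+-t)(t-t_-)\big)^s}=\int_0^\infty\frac{\zeta^{-s}\rd\zeta}{1+\zeta}.
\]
Here we substituted $\zeta=(t_+-t)(t-t_-)/t^2$; the two values of $t$ which correspond to $\zeta$ have product $t_+t_-/(1+\zeta)$. In both cases the weight does not depend on $\theta$.

Now let $E=M\B_1$, let $\mu$ be the image of $\omega_1$ under $M$, and let $\chi$ be the mean of $|M\theta|^{-p}$ over $\Sph^{d-1}$. The above shows that $U^\mu=\chi V(1)$ on $tE$ for every $t<1$. Integrating against $\omega_{tE}$ gives $\chi V(1)\le V(tE)=t^{-p}V(E)$. By lower semicontinuity $U^\mu\le\chi V(1)$ on $E$, so
\[
V(E)\le\int U^\mu\rd\mu\le\chi V(1)\le V(E).
\]
Hence $\mu=\omega_E$, and $r(E)=1$ means that $\chi=1$. Finally, $\mu^*=\omega_{r_1}*\cdots*\omega_{r_k}$ is rotation invariant. For $K_i=c_i+r_iE$ with $\sum c_i=0$, the left side of \eqref{RS} is therefore
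\[
\int|Mx|^{-p}\rd\mu^*=\chi\int|x|^{-p}\rd\mu^*=\int|x|^{-p}\rd\mu^* ,
\]
which is the right side.

\end{document}
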